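\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\td}{\operatorname{td}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\le{\leqslant}
\def\ge{\geqslant}

\title{$p$-subgroups of Cremona groups via abelianization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prokhorov and Shramov showed that for $p\ge 17$ a finite $p$-group of
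birational selfmaps of a rationally connected threefold is abelian and
needs at most three generators. We give a short proof, which works in
every dimension $n$ in the sharp range $p>n+1$ found by Xu.
Dividing the variety by the commutator subgroup reduces the problem to
finding a fixed point of an abelian group, and such a point is provided
by the Riemann--Roch formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\Bbbk$ of characteristic zero.
J.-P.~Serre asked in~\cite[\S6]{Serre} whether, for primes $p$ that are
large compared to~$n$, all finite $p$-subgroups of the Cremona group
$\Cr_n(\Bbbk)=\Bir(\PP^n)$ are abelian with at most $n$ generators.
This is so by \cite[Theorem~1.10]{PS16} and~\cite{Birkar}, even with $\PP^n$
replaced by any rationally connected variety. In dimension three,
Yu.~Prokhorov and C.~Shramov obtained the following explicit bound.

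\begin{theorem}[{\cite[Theorem~1.5]{PS18}}]\label{theorem:PS}
For $p\ge 17$, every finite $p$-group of birational selfmaps of a
rationally connected threefold is abelian and can be generated by three
elements.
\end{theorem}

Their proof runs the equivariant Minimal Model Program and then examines
Fano threefolds case by case. Later J.~Xu improved the bound and extended it
to all dimensions.

\begin{theorem}[{\cite{Xu}}]\label{theorem:main}
Let $X$ be a rationally connected variety of dimension~$n$, and let
$p>n+1$ be a prime. Then every finite $p$-group $G\subset\Bir(X)$ is abelian
and can be generated by $n$ elements.
\end{theorem}

Xu's argument rests on a theorem of O.~Haution
\cite[Theorem~1.2.1(iii)]{Haution19}: if a finite $p$-group acts without fixed
points on a projective variety of dimension less than $p-1$, then $p$ divides
the Euler characteristic of every equivariant coherent sheaf. The proof of that
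theorem is $K$-theoretic. Recently Haution~\cite{Haution26} found another
approach, which relies on the computation of the essential $p$-dimension of
$p$-groups by Karpenko and Merkurjev. For \emph{abelian} groups a much easier
argument is available, see \cite[Corollary~1.1.2(i)]{Haution19} and the
paper of J.~Koll\'ar and Z.~Zhuang \cite[\S3]{KZ}. It does not apply directly
to Theorem~\ref{theorem:main}, where commutativity is part of the conclusion.

In this note we show that the abelian case is nevertheless enough. This gives
a proof of Theorem~\ref{theorem:main}, and so of Theorem~\ref{theorem:PS} for
all $p\ge 5$, with no Minimal Model Program, classification, equivariant
$K$-theory or essential dimension. As in \cite{PS18} and~\cite{Xu}, the
theorem comes from the existence of a fixed point.

\begin{theorem}[{cf. \cite[Theorem~1.6]{PS18}, \cite{Haution19}, \cite{Xu}}]
\label{theorem:fixed-point}
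If $p>n+1$, then every action of a finite $p$-group $G$ on a projective
rationally connected variety $X$ of dimension $n$ has a fixed point.
\end{theorem}

Here is the idea for $n=3$. Let $G'$ be the commutator subgroup of $G$.
The abelian group $G/G'$ acts on a resolution $Y$ of $X/G'$. This threefold
is again rationally connected, so $c_1(Y)c_2(Y)=24$. As $p$ does not divide
$24$, the group $G/G'$ fixes a point of $Y$, and hence a point of $X/G'$.
Finally, every point of $X$ lying over the latter is fixed by the whole
group~$G$, because all maximal subgroups of $G$ contain~$G'$.

Two of the ingredients are borrowed. The treatment of abelian groups is that
of \cite[\S3]{KZ}, which in turn follows~\cite{Haution19}; we give it in full,
using a flag bundle in place of Segre classes. The quotient of $X$ by the
Frattini subgroup of $G$ was used by A.~Kuznetsova \cite[\S3]{Kuznetsova}, see
also K.~Loginov \cite[\S2]{Loginov}, to reduce bounds for the \emph{number of
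generators} to the abelian case. What we add is the observation that such
quotients also detect \emph{fixed points} (Lemma~\ref{lemma:quotient}), and
therefore yield commutativity as well. We do not know of an earlier use of this
observation in the present problem.

\smallskip
In~\S\ref{section:examples} we recall why the bound on $p$ is sharp, and
in~\S\ref{section:preliminaries} we list the classical facts that we need.
The reduction to abelian groups is made in~\S\ref{section:quotients}, and these
groups are treated in~\S\ref{section:abelian}.
Theorems~\ref{theorem:fixed-point} and~\ref{theorem:main} are deduced
in~\S\ref{section:proof}.

Varieties are reduced, irreducible and projective over $\Bbbk$, and points are
closed points. The letter $p$ stands for a prime, $p$-groups are finite, and
$\mumu_m\subset\Bbbk^*$ is the group of $m$-th roots of unity. Actions are
regular, but need not be faithful.

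\section{Examples}
\label{section:examples}

The following known example, which is not used in the proofs, shows that each
conclusion of Theorems~\ref{theorem:main} and~\ref{theorem:fixed-point} can fail
for every $p\le n+1$.

\begin{example}[{cf. \cite[\S2]{PS18}, \cite{Xu}, \cite[\S3]{KZ}}]
The Fermat hypersurface $W\subset\PP^p$ of degree $p$ is a smooth Fano
variety, hence is rationally connected. Diagonal matrices give a subgroup
$\mumu_p^p\subset\Aut(W)$. Together with a cyclic permutation of $p$ of the
coordinates, it generates a non-abelian $p$-group. Thus for $n\ge p-1$ the
$n$-dimensional variety $W\times\PP^{n-p+1}$ carries faithful actions of a
non-abelian $p$-group and of $\mumu_p^{n+1}$. The latter group does not embed
into $\GL_n(\Bbbk)$, so it has no fixed points by Lemma~\ref{lemma:tangent}.
\end{example}

\section{Preliminaries}
\label{section:preliminaries}

Besides the basic properties of Chern classes \cite[Chapters~2 and~3]{Fulton},
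we use three classical results.

\begin{itemize}
\item[(A)] \emph{Equivariant resolution} \cite{AW}. If a finite group acts on a
variety~$Z$, then there is an equivariant birational morphism $Y\to Z$ with
$Y$ smooth and projective.

\item[(B)] \emph{Rational connectedness}. If $X$ is rationally connected and
$X\dasharrow Y$ is a dominant rational map, then $Y$ is rationally connected
\cite[\S IV.3]{Kollar}. A smooth rationally connected variety $Y$ has
$\chi(\OO_Y)=1$, see \cite[Corollary~4.18]{Debarre}.

\item[(C)] \emph{The Hirzebruch--Riemann--Roch formula}
\cite[Corollary~15.2.1]{Fulton}. For a smooth variety $Y$ one has
$\chi(\OO_Y)=\int_Y\td(T_Y)$, where the Todd class of a bundle with Chern roots
$x_i$ is $\prod x_i/(1-e^{-x_i})$.
\end{itemize}

The next lemma is also standard.

\begin{lemma}\label{lemma:tangent}
Let $X$ be a smooth variety of dimension $n$, and let $G\subset\Aut(X)$ be a
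$p$-group fixing a point $P$. Then $G$ embeds into $\GL_n(\Bbbk)$. If $p>n$, then
$G$ is abelian and can be generated by $n$ elements.
\end{lemma}

\begin{proof}
Let $\mathfrak m\subset\OO_{X,P}$ be the maximal ideal. If $g\in G$ acts
trivially on $\mathfrak m/\mathfrak m^2$, then it acts unipotently on each
$\OO_{X,P}/\mathfrak m^k$, and hence trivially, since it has finite order. As
$\bigcap\mathfrak m^k=0$, it acts trivially on $\OO_{X,P}$, so that $g=1$.
Thus $G\subset\GL(\mathfrak m/\mathfrak m^2)\cong\GL_n(\Bbbk)$.

The dimension of an irreducible representation of $G$ is a power of~$p$.
So for $p>n$ the representation $\mathfrak m/\mathfrak m^2$ is a sum of
characters. Then $G$ is a subgroup of $\mumu_{|G|}^n$, and the assertion follows.
\end{proof}

\section{Quotients}
\label{section:quotients}

Let a finite group $G$ act on a variety $X$, and put $G'=[G,G]$. The quotient
$X/G'$ is a projective variety with an action of $G/G'$, and its points are
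the $G'$-orbits in~$X$.

\begin{lemma}\label{lemma:quotient}
Suppose that $G$ is a $p$-group. If $G/G'$ has a fixed point on $X/G'$, then
$G$ has a fixed point on $X$.
\end{lemma}

\begin{proof}
By assumption, some orbit $G'\cdot P\subset X$ is $G$-invariant. Hence
$G=G'G_P$, where $G_P$ is the stabilizer of $P$. Suppose that $G_P\ne G$, and
choose a maximal proper subgroup $M\subset G$ containing $G_P$. A maximal
subgroup of a $p$-group is normal of index $p$, so $M$ contains $G'$ as well.
Then $G=G'G_P\subset M$, which is absurd.
\end{proof}

\section{Abelian groups}
\label{section:abelian}

Here we find fixed points of abelian $p$-groups by cutting with invariant
divisors, following \cite{Haution19} and~\cite[\S3]{KZ}. A line bundle is
called \emph{linearized} if it is equipped with a lift of the group action
that is linear on fibers.

\begin{lemma}\label{lemma:intersection}
Let an abelian $p$-group $A$ act on a variety $Z$ of dimension~$d$, and let
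$L_1,\ldots,L_d$ be linearized line bundles on $Z$. If the intersection number
$(L_1\cdots L_d\cdot Z)$ is coprime to $p$, then $A$ has a fixed point on~$Z$.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, then $Z$ is a point. Let $d>0$.
The $A$-orbit of a non-zero rational section of $L_d$ spans a
finite-dimensional representation of $A$ over $\Bbbk$. Since $A$ is abelian,
this representation contains a common eigenvector $s\ne 0$. The Weil divisor
$\sum m_iZ_i$ of $s$ (which is defined also for non-normal $Z$, see
\cite[\S2.1]{Fulton}) is then $A$-invariant, and
\[
(L_1\cdots L_d\cdot Z)=\sum m_i\,(L_1\cdots L_{d-1}\cdot Z_i).
\]
Components $Z_i$ in the same $A$-orbit give equal summands, so an orbit with
more than one element contributes a multiple of $p$. Therefore, there is an
$A$-invariant component $Z_i$ with $(L_1\cdots L_{d-1}\cdot Z_i)$ coprime
to~$p$. By induction it contains a fixed point.
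\end{proof}

\begin{proposition}\label{proposition:abelian}
Let an abelian $p$-group $A$ act on a smooth variety $Y$ of dimension $n$ with
$\chi(\OO_Y)=1$. If $p>n+1$, then $A$ has a fixed point on~$Y$.
\end{proposition}

\begin{proof}
Let $\pi\colon F\to Y$ be the bundle of complete flags in the cotangent spaces
of $Y$, with the tautological flag
\[
0=E_0\subset E_1\subset\ldots\subset E_n=\pi^*\Omega^1_Y.
\]
The group $A$ acts on $F$, the morphism $\pi$ is equivariant, and the line
bundles $L_i=(E_i/E_{i-1})^\vee$ are linearized. The classes $x_i=c_1(L_i)$ are
the Chern roots of $\pi^*T_Y$.

Choosing $E_1,\ldots,E_{n-1}$ one after another presents $\pi$ as a tower of
projective bundles. The $i$-th of them has fiber $\PP^{n-i}$, and its line
bundle $\OO(1)$ pulls back to $L_i$. Hence
$\pi_*(x_1^{n-1}x_2^{n-2}\cdots x_{n-1})=1$, and~(C) together with the projection
formula gives
\begin{equation}\label{eq:RR}
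1=\chi(\OO_Y)=\int_F x_1^{n-1}x_2^{n-2}\cdots x_{n-1}\cdot
\prod_{i=1}^n\frac{x_i}{1-e^{-x_i}}.
\end{equation}
Only the terms of degree $n$ in the last product contribute. Let $\ZZ_{(p)}$
be the ring of rational numbers with denominators coprime to $p$. As $p>n+1$,
the truncated series
\[
\frac{1-e^{-t}}{t}\equiv\sum_{k=0}^{n}\frac{(-t)^k}{(k+1)!}\pmod{t^{n+1}}
\]
has coefficients in $\ZZ_{(p)}$. Its constant term is $1$, so its inverse
modulo $t^{n+1}$ also has coefficients in $\ZZ_{(p)}$. Thus~\eqref{eq:RR}
expresses $1$ as a $\ZZ_{(p)}$-linear combination of intersection numbers
$(L_1^{a_1}\cdots L_n^{a_n}\cdot F)$ with $\sum a_i=\dim F$. One of these
integers must be coprime to $p$. By Lemma~\ref{lemma:intersection} there is a
fixed point on $F$, and its image is a fixed point on~$Y$.
\end{proof}

\begin{remark}
For $n=3$, which is all that Theorem~\ref{theorem:PS} requires, no discussion
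of denominators is needed. In this case~\eqref{eq:RR} reads
\[
24=c_1(Y)c_2(Y)=\int_F x_1^2x_2\,(x_1+x_2+x_3)(x_1x_2+x_1x_3+x_2x_3).
\]
\end{remark}

\section{Proofs of the main results}
\label{section:proof}

It remains to combine the two previous sections.

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:fixed-point}}]
The abelian $p$-group $A=G/G'$ acts on the $n$-dimensional variety $X/G'$.
By~(A) there is an $A$-equivariant resolution $Y\to X/G'$. The induced map
$X\dasharrow Y$ is dominant, so $\chi(\OO_Y)=1$ by~(B). By
Proposition~\ref{proposition:abelian} the group $A$ has a fixed point on $Y$,
and hence on $X/G'$. By Lemma~\ref{lemma:quotient} the group $G$ has a fixed
point on~$X$.
\end{proof}

\begin{proof}[Proof of Theorems~\textup{\ref{theorem:main}}
and~\textup{\ref{theorem:PS}}]
Take a projective model of the field of invariants $\Bbbk(X)^G$. Its
normalization in $\Bbbk(X)$ is a projective variety birational to $X$ on which
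$G$ acts regularly and faithfully. Replacing $X$ by an equivariant resolution
of this variety, we may assume that $X$ is smooth and $G\subset\Aut(X)$; it is
still rationally connected by~(B). Theorem~\ref{theorem:fixed-point} provides a
fixed point, and Lemma~\ref{lemma:tangent} shows that $G$ is abelian and can be
generated by $n$ elements. This proves Theorem~\ref{theorem:main}, whose case
$n=3$ contains Theorem~\ref{theorem:PS}.
\end{proof}

\begin{remark}
Lemma~\ref{lemma:intersection} is false for non-abelian groups. Indeed, a
non-abelian group of order $p^3$ has an irreducible representation of
dimension~$p$, so it acts on $\PP^{p-1}$ without fixed points, although $\OO(1)$
is linearized and has degree~$1$. This is why we apply Riemann--Roch on $Y$
rather than on $X$. In passing from $X$ to $Y$ we lose control of the
individual Chern numbers, and keep only the equality $\chi(\OO_Y)=1$. So the
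argument above does not replace the more general theorems of \cite{Haution19}
and~\cite{Haution26}, but it shows that Theorems~\ref{theorem:PS}
and~\ref{theorem:main} do not need them.
\end{remark}

\end{document}
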